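\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The non-integer realization problem for Seifert fibered L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Seifert fibered L-spaces arise by non-integer surgery on a knot in $S^3$. Each one arises, with the same slope, from a torus knot or a cable of a torus knot having the same knot Floer homology. The new case is the orientation in which Donaldson's theorem is unavailable. There we place the surgery trace in a closed symplectic four--manifold and use an exceptional class in place of a changemaker vector.
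\end{abstract}

\section{Introduction}

The realization problem asks which three--manifolds in a given class arise by surgery on a knot in $S^3$. Greene solved it for lens spaces \cite{Gr}, and the papers \cite{P1,P2,P3} solved it for prism manifolds. The next class to consider is that of all Seifert fibered spaces. For non-integer slopes the expected answer is simple: only the surgeries on torus knots and their cables should occur \cite{IM}. Our main result confirms this for every Seifert fibered L-space.

\begin{theorem}\label{main}
Let $K\subset S^3$ be a nontrivial knot, and let $p$ and $q\ge2$ be relatively prime. If $S^3_{p/q}(K)$ is a Seifert fibered L-space, then there is a torus knot or a cable of a torus knot $K_0$ with $S^3_{p/q}(K)\cong S^3_{p/q}(K_0)$ as oriented manifolds. Moreover, $K$ and $K_0$ have isomorphic knot Floer homology groups.
\end{theorem}

Spherical manifolds were treated by Li and Ni \cite{LN}, and Nil manifolds by Ni and Zhang \cite{NZ}. The closest work is that of Issa and McCoy \cite{IM}. Suppose that $p/q>0$ and that $Y=S^3_{p/q}(K)$ has three exceptional fibers. One of $\pm Y$ bounds a negative definite star-shaped plumbing $X$, with central weight $-e$. Issa and McCoy find $K_0$ when $Y=\partial X$ and $e\ge2$, and when $-Y=\partial X$ and $e\ge3$. Like \cite{Gr,P2}, they glue a sharp four--manifold to the surgery trace and apply Donaldson's theorem.

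An L-space has $e\ge2$, so the case $-Y=\partial X$, $e=2$ remains. Here $Y$ need not bound any negative definite four--manifold. We work instead with the indefinite manifold formed by $X$ and the trace. Write $W_P(J)$ for the trace of $P$--surgery on a knot $J$.

\begin{theorem}\label{symp}
Let $J\subset S^3$ be a knot of genus $h\ge1$, and let $P\ge2h$ be an integer. Suppose that $-S^3_P(J)$ is an L-space and bounds a boundary sum $X$ of negative definite plumbings, each linear or star-shaped with three legs, with all weights at most $-2$. Then $R=X\cup W_P(J)$ carries a symplectic form that restricts to a Stein structure on $X$. For a suitable generator $A$ of $H_2(W_P(J))$ we have $c_1(R)\cdot A=P+2-2h$, and there is a class $E\in H_2(R)$ with
\[
E^2=-1,\qquad c_1(R)\cdot E=1,\qquad E\cdot A=1 .
\]
\end{theorem}

The construction combines Gay's concave two--handles \cite{Ga} with the contact invariant of rational open books due to Hedden and Plamenevskaya \cite{HP}. It applies, for instance, to the prism manifolds with $0<q<p$ that were left open in \cite{P2}.

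The class $E$ plays the role of the first coordinate vector in a changemaker embedding. We apply Theorem~\ref{symp} to a cable of $K$ and restrict $E$ to the plumbing. The correction terms force the resulting covector to be \emph{admissible} (Definition~\ref{adm}), and admissible covectors can be classified.

\begin{theorem}\label{lattice}
Let $\Lambda$ be the lattice of a negative definite three-legged plumbing whose boundary is an L-space. Up to sign and reflections in vertices of norm $2$, every admissible covector equals $u^*$ for a vertex $u$, or $u^*-v^*$ for adjacent vertices $u,v$.
\end{theorem}

These covectors represent fibers and cables of fibers, which are the surgery duals of the knots $K_0$.

\begin{rmk}
As in \cite{Gr,P2}, we identify the manifolds and the knot Floer homology, but not the knot. We do not prove that $K=K_0$, and we do not treat Seifert fibered spaces that are not L-spaces.
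\end{rmk}

\subsection{Organization}
Section~\ref{prelim} contains background. Section~\ref{closed} proves Theorem~\ref{symp}. Section~\ref{cable} produces an admissible covector from a non-integer surgery, and Section~\ref{class} proves Theorem~\ref{lattice}. In Section~\ref{real} we construct $K_0$ and prove Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Plumbing lattices}
Let $X$ be the negative definite plumbing on a linear or three-legged star-shaped graph $\Gamma$ with $n$ vertices. Let $\Lambda=(H_2(X),-Q_X)$, and write $|z|=\ip zz$. The vertices form a basis of $\Lambda$, and adjacent vertices pair to $-1$. The dual basis of $\Lambda^*\supset\Lambda$ is $\{v^*\}$. We write $z=\sum z_vv$ for $z\in\Lambda$, and $c(v)=\ip cv$ for $c\in\Lambda^*$. A vertex has \emph{high weight} if $|v|\ge3$.

The \emph{class} of a characteristic covector $c$ is $c+2\Lambda$. Put
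\[
\chi_c(z)=\tfrac12(|z|-\ip cz),\qquad G(c)=-\min_{z\in\Lambda}\chi_c(z)\ge0 .
\]
Since $|c-2z|=|c|+8\chi_c(z)$, the covector $c$ has least norm in its class exactly when $G(c)=0$. We then call it \emph{short}. The manifold $X$ is sharp \cite{OS2}, that is,
\begin{equation}\label{sharp}
d(\partial X,c)=\tfrac14(n-|c|)+2G(c).
\end{equation}
The same holds for boundary sums. Let $k=\sum(|v|-2)v^*$ and $\chi=\chi_k$.

From now on $\partial X$ is an L-space. By \cite{Ne}, this is equivalent to Artin's condition that $\chi(z)\ge1$ for all nonzero $z\ge0$. In particular, a trivalent vertex cannot have norm $1$, so we may take all vertices to have norm at least $2$.

Call $z\ge0$ \emph{rational} if $\chi(z)=1$. The sum of the vertices of a subtree is rational. For rational $z,z'$ and a vertex $v\neq z$, applying Artin's condition to $z+z'$ and $z-v$ gives:
\begin{itemize}
\item[(R1)] $\ip z{z'}\ge-1$, and in case of equality $z+z'$ is rational;
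\item[(R2)] $\ip zv\le|v|-1$, and in case of equality $z-v$ is rational.
\end{itemize}
If $z=z^+-z^-$, where $z^\pm\ge0$ have disjoint supports, then
\begin{equation}\label{split}
\chi_c(z)\ge\chi_c(z^+)+\chi_{-c}(z^-).
\end{equation}
Call a characteristic covector $c$ \emph{Stein} if $-k(v)\le c(v)\le k(v)$ for all $v$. The first Chern class of a Stein structure on $X$ has this property, by the adjunction inequality. By \eqref{split}, a Stein covector $c$ is the only short covector in its class. Also, $\chi_c(z)=1$ holds only if, for one choice of sign, $\pm z$ is rational and $c=\pm k$ on its support.

A leg of $\Gamma$ with norms $w_1,\dots,w_l$, read from the center, has invariant $\alpha/\omega=[w_1,\dots,w_l]^-$ and \emph{multiplicity} $\alpha$. Put $\theta=1-\omega/\alpha$. We use the following criterion \cite{LS}. The boundary of a negative definite three-legged plumbing is an L-space if the center has norm at least $3$. If the center has norm $2$, it fails to be an L-space exactly when there are integers $0<i<j$ such that, for some ordering of the legs,
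\begin{equation}\label{JN}
\theta_1<i/j,\qquad\theta_2<(j-i)/j,\qquad\theta_3<1/j .
\end{equation}

\subsection{Input from Heegaard Floer homology}
Let $J$ be a knot of genus $h\ge1$ with a positive L-space surgery. The slope is at least $2h-1$. The knot $J$ is fibered and supports the tight contact structure on $S^3$ \cite{Ni,He}, and $\Delta_J$ determines $\widehat{HFK}(J)$ \cite{OS1}. If $h\le2$, then $J$ is a torus knot \cite{Gh1,FRW}.

Let $V_i$, $i\ge0$, be the torsion coefficients of $J$, and put $V_{-i}=V_i+i$. Then $V_i-V_{i+1}\in\{0,1\}$, $V_i=0$ for $i\ge h$, and $V_{h-1}=V_{h-2}=1$ \cite{OS1,HW}. For the torus knot $T_{r,s}$, the number $V_{h-1-j}$ counts the elements of the semigroup $\langle r,s\rangle$ in $[0,j]$.

Let $P\ge2h-1$ be an integer. Label by $i\in\Z/P$ the restriction to $S^3_P(J)$ of the Spin$^c$ structure on $W_P(J)$ with $c_1\cdot A=P-2i$. By \cite{NW1},
\begin{equation}\label{dint}
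d(S^3_P(J),i)=\frac{(P-2i)^2-P}{4P}-2V_i\qquad\text{for }h-P\le i\le P-h .
\end{equation}
Finally, let $K$ have genus $g$, and let $K'\subset Y=S^3_{p/q}(K)$ be its dual knot. The rational genus bound of \cite{NW2} gives, for every $\mathfrak s$,
\begin{equation}\label{NW}
\pm\bigl(d(Y,\mathfrak s+[K'])-d(Y,\mathfrak s)\bigr)\le1+(2g-1)/p .
\end{equation}

\subsection{Input from contact and symplectic topology}
We use three facts.
\begin{itemize}
\item[(C1)] The contact invariant of a rational open book is the image of the generator of the bottom knot Floer group of its binding \cite{HP}. So the contact structure is tight if $\widehat{HFK}$ of the binding has the same rank as $\widehat{HF}$ of the manifold. This equality holds, in both orientations, for the dual knot in $S^3_P(J)$ when $P\ge2h$ \cite{Ra}.
\item[(C2)] Every tight contact structure on the L-space $\partial X$ is isotopic to one induced by a Stein structure on $X$. See \cite{Ho} for linear graphs, \cite{Wu} for central norm at least $3$, and \cite{Gh2} for central norm $2$. By \cite{Co}, the same holds for boundary sums.
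\item[(C3)] Let $R$ be a closed symplectic four--manifold with $b_1=0$ and $b^+=1$. If $E^2+c_1\cdot E\ge0$, then $E$ or $-c_1-E$ is represented by a possibly empty pseudoholomorphic curve. This is the wall-crossing formula \cite{KM} combined with Taubes' theorem \cite{Ta}.
\end{itemize}

\section{A closed symplectic four--manifold}\label{closed}

\begin{proof}[Proof of Theorem~\ref{symp}]
\noindent{\bf Step 1.} \emph{The symplectic form.}
Let $t\colon M\to\mathbb R/\Z$ be the fibration of the exterior of $J$. As in the Thurston--Winkelnkemper construction, choose a one--form $\eta$ on $M$ such that $d\eta$ is an area form on each fiber and $\eta=r\,d\phi$ on a collar $\{1-\epsilon<r\le1\}$. Here $\partial_\phi$ is the longitude and $\partial_t$ is the meridian. Fix $C>2$ so large that $\eta\pm C\,dt$ are contact forms inducing opposite orientations.

Let $\gamma$ be the graph of a non-increasing function $s(r)$ from $(1,C)$ to $(2,0)$, constant near $r=1$ and transverse to $s=0$. Let $\Pi$ be the region of the $(r,s)$--plane bounded by $\gamma$ and the lines
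\[
r=1,\qquad s=2C,\qquad r+Ps=3PC,\qquad s=0 .
\]
Glue $M\times[C,2C]$ to $T^2\times\Pi$ along $r=1$, with the symplectic form $\omega=d(\eta+s\,dt)$. Perform symplectic cuts along the last two lines. They collapse $\partial_\phi+P\partial_t$ and $\partial_t$, respectively. The result is the two--handle cobordism from $S^3$ to $S^3_P(J)$, and the edge $s=0$ gives a symplectic core disk.

The primitive $\eta+s\,dt$ is smooth near the $S^3$ end, and $\eta+(s-3C)dt$ is smooth near the other end. Over $\Pi$, their Liouville fields are radial from $(0,0)$ and from $(0,3C)$. Both point into the cobordism, so both ends are concave. At each end, $\omega$ is positive on the pages $t=\text{const}$, and the contact form is positive on the binding. The two contact structures are therefore supported by $J\subset S^3$ and by the dual knot in $-S^3_P(J)$.

The first is the standard structure, and we fill it with $B^4$. The second is tight by (C1), and we fill it with a Stein structure on $X$ by (C2). This makes $R$ symplectic.

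Let $A$ be the class of a page together with the core disk. Then $\omega(A)>0$. Since $\omega$ is exact on $X$, the class $[\omega]$ is a positive multiple of $A$. The binding $J$ has self-linking number $2h-1$, so adjunction for the core disk gives $c_1\cdot A=P+2-2h$. If $n=b_2(X)$, then $b_1(R)=0$, $b^+(R)=1$ and $c_1^2=9-n$.

\noindent{\bf Step 2.} \emph{The class $E$.}
Extend the Spin$^c$ structure on $W_P(J)$ with $i=h-2$ over $X$ by a short covector. Write its Chern class as $c_1+2E$, so that $E\cdot A=1$. By \eqref{sharp} and \eqref{dint},
\[
(c_1+2E)^2=1-n+8V_{h-2}=c_1^2 .
\]
Thus $E^2+c_1\cdot E=0$. As $(-c_1-E)\cdot A<0$, (C3) gives a curve representing $E$. It has the least possible positive area, so it is irreducible and not multiply covered. Adjunction gives $2E^2=E^2-c_1\cdot E\ge-2$. On the other hand, $E^2\le1/P$, because $A^\perp$ is negative definite.

If $E^2=0$, then $c_1\cdot E=0$, and (C3) applies to $-E$. This is impossible, since $-E$ and $E-c_1$ both have negative area. Hence $E^2=-1$ and $c_1\cdot E=1$.
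\end{proof}

\section{Admissible covectors}\label{cable}

For $y\in\Lambda^*$ and characteristic $c$, put
\[
\beta_y(c)=G(c+2y)+G(c-2y)-2G(c).
\]
This is a non-negative integer, since $G$ is convex. By \eqref{sharp},
\begin{equation}\label{beta}
\beta_y(c)=|y|+\tfrac12\bigl(d(\partial X,c+2y)+d(\partial X,c-2y)-2d(\partial X,c)\bigr).
\end{equation}
So $\beta_y(c)$ depends only on the class of $c$, and its average over the classes is $|y|$.

\begin{definition}\label{adm}
Let $p=\det\Lambda$. A covector $y\ne0$ with $|y|<1$ is \emph{admissible} if either $\beta_y\le1$ everywhere, or $y$ is \emph{extremal} in the following sense. There are a Stein covector $c_\xi$ and an integer $q\ge2$ such that
\begin{enumerate}
\item $c_*=c_\xi+2y$ is short and lies in $\Lambda$;
\item $\beta_y=2$ on the class of $c_*$, and $\beta_y\le1$ on all other classes;
\item $|y|=1-\frac1q+\frac1{pq}$ and $|c_*|=n-q$.
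\end{enumerate}
\end{definition}

Admissibility is preserved by $y\mapsto-y$. It is also preserved by reflections in vertices of norm $2$, which fix all Stein covectors and act trivially on $\Lambda^*/\Lambda$.

\begin{prop}\label{exists}
Let $K$ have genus $g\ge1$. Suppose that $p>0$, $q\ge2$, and $Y=S^3_{p/q}(K)$ is the L-space $-\partial X$. Then there is an admissible $y\in\Lambda^*$ representing $\pm[K']\in H_1(Y)$, with
\begin{equation}\label{norm}
|y|+(2g-1)/p\le1\qquad\text{and}\qquad pq|y|\equiv1\pmod p .
\end{equation}
\end{prop}

\begin{proof}
Let $J$ be the cable of $K$ with slope $p/q$, and let $P=pq$. By \cite{Go}, $S^3_P(J)=Y\#L$ for a lens space $L$ of order $q$. The genus $h$ of $J$ satisfies
\begin{equation}\label{gap}
P-(2h-1)=p-q(2g-1)\ge1 .
\end{equation}
Let $X'$ be the linear plumbing bounded by $-L$, with lattice $\Lambda'$. Apply Theorem~\ref{symp} to $X\natural X'$. Let $(y,y')$ and $(c_\xi,c_\xi')$ be the restrictions of $-E$ and $c_1(R)$. Then
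\[
|y|+|y'|=1+1/P .
\]
Since $E\cdot A=1$, the pair $(y,y')$ represents a meridian of $J$, up to sign. A meridian of $K$ is homologous to $q$ meridians of $J$, and in $Y$ it is homologous to $\pm q[K']$. Hence $y$ represents $\pm[K']$. Also $y'\ne0$, so $q|y'|$ is a positive integer. With \eqref{gap}, this proves \eqref{norm}.

By \eqref{dint} and \eqref{beta}, on the class labeled $i$ we have
\[
\beta_y+\beta_{y'}=1+V_{i-1}-2V_i+V_{i+1}\le2 .
\]
The only exception is the class $i=h$ when $P=2h$, where the sum is $3$.

The function $\beta_{y'}$ has positive average. Suppose that $\beta_y\ge2$ somewhere. Then $P=2h$, and $\beta_y$ equals $2$ on one class and is at most $1$ elsewhere. Moreover $q|y'|=\sum\beta_{y'}=1$. The vector $S=qy'\in\Lambda'$ has $\ip S{y'}=1$, so it spans an orthogonal summand. Linear lattices are indecomposable, so $\Lambda'=\Z S$ with $|S|=q$. The class on which $\beta_{y'}=1$ is that of $S$.

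The class $c_1(R)-2E$ is orthogonal to $A$, so it is a vector $(c_*,c_*')\in\Lambda\oplus\Lambda'$. Since $c_1(R)^2=8-n$, this vector has norm $n$. Its label is $i=h$, where $d(S^3_P(J),h)=-\frac14$, so it is short. Hence $c_*'=\pm S$ and $|c_*|=n-q$. Thus $y$ is extremal.
\end{proof}

\section{The classification of admissible covectors}\label{class}

In this section $\Gamma$ has three legs and $y$ is admissible. We repeatedly use the identity $\chi_{c+2y}(z)=\chi_c(z)-\ip yz$.

\begin{lemma}\label{A}
If $c$ is short, $\chi_c(z)=0$ and $\ip yz\ge2$, then $y$ is extremal and $c=z=c_*$.
\end{lemma}

\begin{proof}
We have $G(c+2y)\ge2$. So $y$ is extremal, $c$ is in the class of $c_*$, and $G(c-2y)=0$. Then $c-2y$ is short and in the class of $c_\xi$, which gives $c=c_*$. The covector $2z-c$ satisfies the same hypotheses as $c$, so it also equals $c_*$.
\end{proof}

\begin{lemma}\label{B}
Suppose that $c$ is Stein and $c+2y$ is not short. Then
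\[
G(c+2y)=1,\qquad G(c-2y)=0,\qquad G(c+4y)\le3,
\]
and there is a $z\in\Lambda$ with $\chi_c(z)=1$ and $\ip yz=2$.
\end{lemma}

\begin{proof}
We first check that $\beta_y\le1$ at $c$ and at $c+2y$ when $y$ is extremal. If $c$ were in the class of $\pm c_*$, then $c=c_*=0$, and $c+2y=-c_\xi$ would be short. If $c+2y$ were in that class, then $c=c_\xi$, and again $c+2y$ would be short.

The three displayed statements follow. Choose $z$ with $\ip yz=\chi_c(z)+1$. Then $3\ge G(c+4y)\ge\chi_c(z)+2$, so $\chi_c(z)=1$.
\end{proof}

By Lemma~\ref{B}, we may choose the sign of $y$ so that $k-2y$ is short. Applying reflections, we may also assume that $y(t)\ge0$ for every vertex $t$ of norm $2$. Then
\begin{equation}\label{range}
-\chi(z)\le\ip yz\le\chi(z)+1\qquad\text{for all }z .
\end{equation}
Call $v$ a positive or negative \emph{hit} if $y(v)$ is positive or negative. Negative hits have high weight and value $-1$.

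Call a rational vector $z$ \emph{bad} if $\ip yz=2$, and let $H(z)$ be the set of high weight vertices in its support. This set is nonempty: otherwise $|z|=2$, which contradicts $|y|<1$. By Lemma~\ref{B} and \eqref{range},
\begin{itemize}
\item[$(*)$] for Stein $c$, the covector $c+2y$ fails to be short if and only if $c=k$ on $H(z)$ for some bad $z$.
\end{itemize}

\begin{lemma}\label{C}
Suppose that the support of a bad vector $z$ contains exactly one hit $u$, and that $z_u=2$. Then either $y=u^*$, or $y=u^*-v^*$ where $v$ is adjacent to a vertex $i$ with $z_i=1$.
\end{lemma}

\begin{proof}
Let $v\ne u$ be a hit of sign $\epsilon$. Suppose that $\ip zv=0$. Choose a Stein covector $c$ that equals $k$ on the support of $z$ and $\epsilon k$ at $v$. Then $c+2y$ is not short, and $\chi_{c+4y}(z+\epsilon v)\le2-6$. This contradicts Lemma~\ref{B}.

By (R1), $\ip zv=-1$ and $z+v$ is rational. So $v$ has a neighbor $i$ with $z_i=1$, and $v$ is a negative hit by \eqref{range}.

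Suppose that there are two such hits $v,v'$. They are not adjacent, as $\Gamma$ is a tree. Lemma~\ref{A}, applied to the short covector $-k+2y$ and the vector $-v-v'$, shows that these two are equal. But at $i$ the first is non-positive and the second is positive.
\end{proof}

\begin{lemma}\label{D}
The second alternative in Lemma~\ref{C} does not occur if either
\begin{enumerate}
\item $|i|=2$ and the neighbors of $i$ are exactly $u$ and $v$, or
\item $H(z)=\{u\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $y=u^*-v^*$. Let $D$ be the component of $\Gamma-\{u,v\}$ between $u$ and $v$. It contains $i$.

\noindent{\bf Step 1.} \emph{The shape of $D$.}
In case (1), $D=\{i\}$. In case (2), take $z$ minimal among bad vectors with the stated properties. By (R2), $\ip zt\le0$ whenever $|t|=2$, and $\ip zu\le|u|-1$. Since $|z|=2+\ip kz=2|u|-2$, these are equalities on the support of $z$.

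The support contains $D$. Otherwise, take a vertex of $D$ outside the support and adjacent to it. The path from this vertex to $v$ pairs with $z$ to at most $-2$, contrary to (R1). So all vertices of $D$ have norm $2$, and the coefficients of $z$ are in arithmetic progression along each arm of $D$.

If $D$ does not contain the center of $\Gamma$, it is a path from $u$ to $v$, and therefore $D=\{i\}$.

Suppose that $D$ contains the center, with coefficient $L$. Then $D$ contains a whole leg, with $l_2-1\ge1$ vertices, say. Let $l_1$ be the distance from the center to $u$. The coefficients of the neighbors of $u$ add up to $|u|+1\ge4$. The coefficient of the outer neighbor is at most $1$, since the coefficients beyond $u$ decrease linearly to $0$. Hence $L\ge3$. The equation at the center reads
\[
\frac{L-2}{l_1}+\frac L{l_2}+1=L .
\]
It forces $l_1=1$ or $l_1=l_2=2$. So $D$ is a path with end $i$, or a Dynkin diagram of type D with $i$ at the end of its long arm.

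Let $\omega_u,\omega_v$ be the rational combinations of vertices of $D$ such that $u+\omega_u$ and $v+\omega_v$ are orthogonal to $D$. In all cases $z$ restricts to $2\omega_u$ on $D$, so the coefficient of $i$ in $\omega_u$ is $\frac12$. The coefficient $\rho$ of $i$ in $\omega_v$ is a diagonal entry of the inverse Cartan matrix of $D$. Thus $\rho\le1$, and $\rho=\frac12$ if $D=\{i\}$.

\noindent{\bf Step 2.} \emph{A short covector.}
Put $N=|v|-2$ if $D=\{i\}$, and $N=|v|-1$ otherwise. We claim that
\[
c=k+2i^*-2Nv^*
\]
is short. If $D=\{i\}$, then $-c\le k$ at every vertex. Otherwise $u$ has high weight, and $-c\le k-2y$ at every vertex. By \eqref{split}, it remains to show that
\[
\chi_c(x)=\chi(x)-x_i+Nx_v\ge0\qquad\text{for all }x\ge0 .
\]
Let $x$ be minimal among the non-negative minimizers of $\chi_c$, and assume $x\ne0$. If $x_v=0$, then $1\le\chi(x+v)\le\chi(x)+1-x_i$, and we are done.

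Suppose that $x_v\ge1$. Minimality gives $\ip xt\le c(t)/2$ for all $t\in D$. The inverse Cartan matrix has non-negative entries, so
\[
x_i\le\tfrac12x_u+\rho(x_v+1).
\]
We have $\chi(x)\ge1$, and $\chi(x)\ge x_u-x_v-1$ by \eqref{range}. Averaging gives $\chi(x)\ge\frac12(x_u-x_v)$. Hence
\[
\chi_c(x)\ge(N-\tfrac12-\rho)x_v-\rho\ge-\tfrac12 .
\]
Since $\chi_c(x)$ is an integer, the claim follows.

Now $\chi_c(z)=1-z_i=0$, so $z=c$ by Lemma~\ref{A}. Then $\ip zi=2$, contrary to (R2).
\end{proof}

\begin{prop}\label{E}
If $H(z)$ consists of positive hits for some bad $z$, then $y=u^*$ for a vertex $u$.
\end{prop}

\begin{proof}
Choose such a $z$ with $H=H(z)$ minimal. Every term of $\sum y(v)z_v=2$ is non-negative. If $z_j\ge2$ for all $j\in H$, then $H=\{u\}$, $z_u=2$, and $u$ is the only hit in the support. Lemmas~\ref{C} and \ref{D} give $y=u^*$.

Suppose instead that $z_j=1$ for some $j\in H$. Let $c_j$ be the Stein covector that equals $k-2j^*$ on $H$ and $-k$ elsewhere. By $(*)$ and the minimality of $H$, the covector $c_j+2y$ is short. As $\chi_{c_j}(z)=2$, Lemma~\ref{A} gives
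\[
c_j=c_\xi\qquad\text{and}\qquad z=c_j+2y .
\]
By (R2), $y$ then vanishes on all vertices of norm $2$. If $H$ had a second element $j'$, then $z_{j'}=1$ and $c_{j'}=c_\xi=c_j$, which is false. So $H=\{j\}$ and $y(j)=2$, and we may take $z=j$.

Let $t$ be a neighbor of $j$. Evaluating $j=c_j+2y$ at $t$ gives $|t|=3+2y(t)$. By \eqref{range} for $j+t$, we have $y(t)\le0$. Hence $|t|=3$ and $y(t)=0$. No bad vector has $t$ as its only high weight vertex, so $c_j+2t^*+2y$ is short by $(*)$. Lemma~\ref{A}, applied with the vector $j$, gives $c_j+2t^*=c_\xi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
Suppose that the conclusion fails. By Proposition~\ref{E}, no bad $z$ has $H(z)$ consisting of positive hits. Together with \eqref{range}, this shows that all hits have value $\pm1$ and that adjacent hits have opposite signs. So there are two non-adjacent hits $a,b$.

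Put $w=y(a)a+y(b)b$. Let $c$ equal $k$ at the positive hits among $a,b$, and $-k$ elsewhere. Then $c+2y$ is short by $(*)$, and $\chi_c(w)=2=\ip yw$. By Lemma~\ref{A}, $y$ is extremal and
\begin{equation}\label{wu}
w=c+2y=c_*,\qquad c=c_\xi .
\end{equation}
In particular, $\{a,b\}$ is the only non-adjacent pair of hits.

A third hit $t$ would be adjacent to both $a$ and $b$, and \eqref{wu} at $t$ would give $|t|=2$. Reflection in $t$ would then put $y$ in the required form. So $a$ and $b$ are the only hits. For $j\ne a,b$, equation \eqref{wu} says that
\begin{equation}\label{wts}
|j|-2\ \text{ is the sum of the values of $y$ on the neighbors of $j$.}
\end{equation}
The two hits cannot both be negative, so let $y(a)=1$.

\noindent{\bf Case 1.} \emph{Some $j\ne a,b$ has high weight.}
The Stein covector $c'=c+2j^*$ differs from $c_\xi$, and $\chi_{c'}(w)=2$. So $c'+2y$ is not short, by Lemma~\ref{A}. Choose a bad $z$ with $c'=k$ on $H(z)$. Apart from positive hits, $H(z)$ can contain only $j$, and only if $|j|=3$.

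If $y(b)=-1$, then $z_b=0$. If $y(b)=1$, then by \eqref{wts} the interior of the path from $a$ to $b$ contains a vertex of norm $4$ or two vertices of norm $3$. The support of $z$ is connected, so after exchanging $a$ and $b$ if necessary we again have $z_b=0$. Thus $z_a=2$.

By Lemma~\ref{C}, $y(b)=-1$, and $b$ has a neighbor $i$ with $z_i=1$. By \eqref{wts}, $i$ has norm $2$ and is adjacent to $a$. By Lemma~\ref{D}(1), $i$ must be the center. Write $z=z'+z''$, where $z'$ is the sum of the vertices of the support. Then $z''\ge0$ is nonzero and vanishes at the center, so $\ip{z'}{z''}\ge0$. This gives $\chi(z)\ge2$, a contradiction.

\noindent{\bf Case 2.} \emph{All vertices other than $a,b$ have norm $2$.}
By \eqref{wts}, $y(b)=-1$, and $a,b$ are leaves attached to the center. The third leg has $n-3$ vertices. Let $\sigma$ and $\pi$ be the sum and the product of $|a|-2$ and $|b|-2$. Computing determinants gives
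\[
p=(n-1)\pi+n\sigma+4,\qquad p(1-|y|)=(n-1)\pi+\sigma .
\]
Definition~\ref{adm}(3) gives $qp(1-|y|)=p-1$ and $n=\sigma+q+4$. Therefore
\[
(q-1)(\sigma+q+3)\pi=(\sigma+1)(\sigma+3).
\]
So $\pi\ne0$, whence $\sigma\ge2$ and $\pi\ge\sigma-1$. For $q\ge3$ the left side is too large. For $q=2$ we get $(\sigma+5)(\pi-\sigma+1)=8$, so $\sigma=\pi=3$. No two integers have sum and product $3$.
\end{proof}

\section{Seifert fibered L-spaces realizable by non-integer surgery}\label{real}

Let $K$, $Y$ and $y$ be as in Proposition~\ref{exists}. Assume that $\Gamma$ has three legs and that $g\ge3$.

\subsection{A graph knot homologous to the dual knot}
By Theorem~\ref{lattice}, we may assume that
\[
y=v_i^*\qquad\text{or}\qquad y=v_i^*-v_{i+1}^*,
\]
where $v_0$ is the center and $v_1,\dots,v_l$ is a leg. Let $a,b$ be the multiplicities of the other two legs.

The circle fiber $\gamma_v$ of the plumbing over a vertex $v$ represents $v^*$. Up to an overall sign, the linking number of $\gamma_u$ and $\gamma_v$ is $\ip{u^*}{v^*}$. Also, $p\ip{u^*}{v^*}$ is the determinant of $\Gamma$ with the path from $u$ to $v$ deleted.

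In the first case let $\kappa=\gamma_{v_i}$. In the second, let $\kappa$ be the curve $\gamma_{v_i}-\gamma_{v_{i+1}}$ on the plumbing torus. In both cases $\kappa$ lies on a torus around the exceptional fiber $\gamma_{v_l}$, and $[\kappa]=\pm[K']$. This class generates $H_1(Y)$, so $\gcd(a,b)=1$.

Let $\ell_j$ be the determinant of the chain $v_{j+1},\dots,v_l$, and let $m_j$ be that of $\Gamma-\{v_j,\dots,v_l\}$. In the two cases, put
\[
(\ell,m)=(\ell_i,m_i)\qquad\text{and}\qquad(\ell,m)=(\ell_i-\ell_{i+1},\,m_{i+1}-m_i).
\]
Then $\ell\ge1$ is the winding number of $\kappa$ around $\gamma_{v_l}$. Using $p=\ell_im_{i+1}-\ell_{i+1}m_i$, we find $\ell m=p|y|$ in the first case and $\ell m=p(1-|y|)$ in the second. So $m>0$.

If $\ell=1$ in the second case, then $v_{i+1},\dots,v_l$ have norm $2$, and reflections carry $y$ to $v_l^*$. We therefore assume that $\ell=1$ only when $y=v_l^*$.

The number $p\ip y{v^*}$ equals $\ell ab$ at the center. It equals $\ell b$ and $\ell a$ at the ends of the other two legs. At $v_l$ it equals $m$ in the first case and $-m$ in the second. Put
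\[
\nu=\ell(ab-a-b)+(\ell-1)m .
\]
The exterior of $\kappa$ is the union of a Seifert fibered space $M_0$ over $D^2(a,b)$ and a cable space of order $\ell$, which is omitted if $\ell=1$. The generator of its first cohomology is $p$ times the linking number with $\kappa$. It takes the values $\pm\ell ab$ and $\pm\ell m$ on the regular fibers of the two pieces. Hence its Thurston norm is $\nu$.

Let $c_0$ be the Stein covector $k$ in the first case. In the second case, let $c_0$ equal $-k$ on $v_{i+1},\dots,v_l$ and $k$ elsewhere. The sum of the vertices of a subtree $T$ takes the value $k(v)+2-\deg_Tv$ at $v\in T$, and $-1$ at the neighbors of $T$. Pair $y$ with this sum for $T=\Gamma$ in the first case, and for the two sides of the edge $v_iv_{i+1}$ in the second. In both cases we obtain
\begin{equation}\label{nu}
\ip{c_0}y+|y|=1+\nu/p .
\end{equation}

\subsection{The genus of $\kappa$}
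We want to show that $c_0+2y$ is short. One family of graphs needs separate treatment.

\begin{lemma}\label{end}
Either $\Gamma$ has a vertex $t$ with $\chi(z)\ge z_t$ for all $z\ge0$, or $Y=S^3_p(T_{r,s})$ with $2\le r<s$ and $p=rs-r-s$. In the second case the multiplicities are $r$, $s$ and $r+s$.
\end{lemma}

\begin{proof}
Attach a new vertex $x$ of large norm to the end $t$ of a leg. If the new boundary is an L-space, then $\chi(z+x)\ge1$ gives $\chi(z)\ge z_t$.

Suppose that this fails for every leg and every large norm. Then the center has norm $2$. The new vertex lowers the invariant $\theta$ of its leg by an arbitrarily small amount, and $j$ in \eqref{JN} stays bounded. So for each leg there is an instance of \eqref{JN} in which that leg gives an equality and the other two inequalities hold.

Number the legs so that $\theta_3$ is smallest. The instance for the third leg shows that $\theta_3=1/j$, and that the open interval $I=(\theta_1,1-\theta_2)$ contains a fraction $i/j$. Since $Y$ is an L-space, $I$ contains no fraction with denominator less than $j$.

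The instance for the first leg shows that $\theta_1$ has denominator less than $j$, or that $\theta_1=1/j$. The latter would put $1/(j-1)$ in $I$. By symmetry, $\theta_2$ also has denominator less than $j$.

Thus the ends of $I$ are consecutive in the Farey sequence of order $j-1$. Their denominators $r,s$ satisfy $r+s=j$, and $\theta_1+\theta_2=1-1/(rs)$. These are the Seifert invariants of the stated surgery \cite{Mo}.
\end{proof}

\begin{prop}\label{genus}
We have $\nu\le2g-1$.
\end{prop}

\begin{proof}
If $c_0+2y$ is short, this follows from \eqref{sharp}, \eqref{NW} and \eqref{nu}. Suppose that it is not. Lemma~\ref{B} gives a rational $z$ with $\ip yz=\pm2$. By (R1), its support contains all the hits.

Assume the first alternative of Lemma~\ref{end}. Adding a path to $z$ if necessary, we may suppose that $t$ is in its support, and then $z_t=1$. The covector $c=k+2t^*$ is short by \eqref{split}, and $\chi_c(z)=0$. Lemma~\ref{A}, for $y$ or $-y$, gives $z=c$. So $\ip zt=|t|$, contrary to (R2).

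Now assume that $Y=S^3_p(T_{r,s})$. Applying \eqref{NW} to the classes of $c_0$ and $c_0-2y$ gives $\ip{c_0}y-|y|\le1+(2g-1)/p$. With \eqref{norm} and \eqref{nu}, this yields $\nu<2p$.

Every pair $a,b$ of multiplicities has $ab-a-b\ge p$, and the pair $s,r+s$ has $ab-a-b\ge2p$. Hence $\ell=1$ and $y=v_l^*$, on a leg of multiplicity $\alpha\in\{s,r+s\}$. Jacobi's determinant identity gives
\[
p|y|=(ab+\omega'p)/\alpha,
\]
where $\omega'\in(0,\alpha)$ is the determinant of $v_1,\dots,v_{l-1}$. Integrality determines $\omega'$. For $\alpha=r+s$ we get $p|y|=p+1$, which is too large. So $\alpha=s$ and $p|y|=r^2$. The fiber of multiplicity $s$ is homologous to $\pm r$ meridians of $T_{r,s}$.

Let $\delta(j)$ be the correction term of $S^3_p(T_{r,s})$ with label $(p-1)/2-j$. By \eqref{dint},
\[
\delta(j)=\frac{(2j+1)^2-p}{4p}-2\,\#\bigl(\langle r,s\rangle\cap[0,j]\bigr)\quad(0\le j<p),\qquad\delta(-1)=\delta(0).
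\]
Note that $p>r^2$. If $s<2r$, then \eqref{beta} gives $\beta_y=2$ at $j=r-1$. This class is not self-conjugate, which contradicts admissibility. So $s>2r$. Next, \eqref{NW} applied to $\delta(0)-\delta(r)$ gives $p-r(r+1)\le2g-1$. Using $5\le2g-1<p/q$ and \eqref{norm}, we obtain
\[
p=(r-1)(s-1)-1\ge2r^2-2r-1,\qquad q\cdot\max\{5,\,p-r^2-r\}<p,
\]
and $qr^2\equiv1\pmod p$.

If $q\ge3$, then $15<p<\frac32r(r+1)$. The possibilities are:
\[
\begin{array}{c|ccccccc}
r&3&4&4&5&5&6&7\\
p&17&23&29&39&43&59&83\\
r^{-2}\bmod p&2&13&20&25&31&41&61
\end{array}
\]
None of them allows $3\le q<p/5$.

If $q=2$, then $p=2r^2-1>10$ and $r-1$ divides $2$. So $Y=S^3_{17}(T_{3,10})$, whose spin structure has correction term $\delta(8)=-2$. But $g\le4$, so the rational surgery formula of \cite{NW1} gives the spin structure of $S^3_{17/2}(K)$ the correction term $d(L(17,2),9)-2V_4(K)=0$. This is a contradiction.
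\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
After mirroring we may assume that $p>0$. We may also assume that $g\ge3$, since otherwise $K$ is a torus knot. If $Y=S^3_{p/q}(K)$ is a lens space, then $K$ is a torus knot \cite{CGLS}. Haken Seifert fibered spaces do not arise by non-integer surgery \cite{BZ}. So we may assume that $Y$ fibers over $S^2$ with three exceptional fibers.

If $Y$ bounds the negative definite plumbing, then \cite[Theorem~1.4]{IM} gives a torus knot or a cable of one with the same surgery and the same Alexander polynomial as $K$. Suppose that $-Y$ bounds it, and let $\kappa$ be as above.

The knots $\kappa$ and $K'$ represent the same generator of $H_1(Y)$ up to sign, so they have the same self-linking number in $\mathbb Q/\Z$. Hence $\kappa$ is the dual of $p/q$--surgery on a knot $K_0$ in an integer homology sphere $Z$. By Proposition~\ref{genus}, $g(K_0)\le g<p/2$.

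At a $p$-th root of unity $\zeta\ne1$, the Reidemeister torsion of $Y$ is
\[
\Delta_K(\zeta)(\zeta-1)^{-1}(\zeta^{\bar q}-1)^{-1},\qquad q\bar q\equiv1\pmod p,
\]
up to a factor $\pm\zeta^j$ whose sign and exponent do not depend on $\zeta$ \cite{Tu}. The same formula holds for $K_0$. So $\Delta_K\mp T^j\Delta_{K_0}$ is a multiple of $1+T+\dots+T^{p-1}$ in $\Z[T]/(T^p-1)$. Since $p\ge3$, evaluating at $T=1$ shows that $\Delta_K=T^j\Delta_{K_0}$ in this ring. Both polynomials are symmetric, so differentiating at $T=1$ gives $j\equiv0\pmod p$. Both have degree less than $p/2$, and therefore $\Delta_K=\Delta_{K_0}$.

The Casson--Walker invariant satisfies \cite{BL}
\[
\lambda(Y)=\lambda(Z)+\lambda(L(p,q))+\tfrac q{2p}\Delta''_{K_0}(1).
\]
Comparing with the same formula for $K\subset S^3$, we get $\lambda(Z)=0$.

We claim that $Z$ is a Dehn filling of $M_0$, and that $K_0$ is the core of the filling or a cable of it. This is clear if $\ell=1$. Let $\ell\ge2$. The fiber of the cable space has slope $\ell m/j$ on $K_0$ for some $j\ge1$. It is at distance one from $p/q$, so $q\ell m=pj\pm1$. If $j\ge2$, then
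\[
\nu\ge2+\ell m/2>p/q>2g-1,
\]
contrary to Proposition~\ref{genus}. So $j=1$, and filling the cable space along the meridian of $K_0$ gives a solid torus in which $K_0$ is a cable. This proves the claim.

Thus $Z$ is a Seifert fibered homology sphere with at most three exceptional fibers. Its Casson invariant vanishes, so $Z=S^3$ \cite{FS}. The core of the filling has exterior $M_0$, and is therefore a torus knot.

In both orientations, $K$ and $K_0$ have positive L-space surgeries and equal Alexander polynomials. Hence $\widehat{HFK}(K)\cong\widehat{HFK}(K_0)$ by \cite{OS1}.
\end{proof}

\end{document}
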